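# Three-layer neural networks and Fisher information: The learning coefficient in every input dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The marginal likelihood of an overparametrized three-layer neural network is governed by its *learning coefficient* $\lambda$. Its value is known for scalar inputs and for some small networks, but in general only bounds are available. We determine $\lambda$ exactly, for any number $d$ of inputs, any number $M$ of outputs and any true network, at all but finitely many widths $H$. It grows like $H^{d/(d+1)}$. When the true regression function is zero, we also show that $\lambda=MH/2$ up to a width which, for fixed $M$, is exponential in $d$. Both results follow from a computation of the real log canonical threshold of *Vandermonde matrix-type singularities*. The proofs replace resolution of singularities with a successive orthogonalization of scores.

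## 1. Introduction

A *three-layer network* with $d$ inputs, $H$ hidden units and $M$ outputs is a regression model of the form
$$Y=f_w(X)+\varepsilon,\qquad f_w(x):=\sum_{j=1}^H a_j\tanh(b_j\cdot x),\tag{1.1}$$
where

(a) $w=(a_j,b_j)_{j\le H}$, with $a_j\in\mathbb R^M$ and $b_j\in\mathbb R^d$ ranging over closed centred balls of fixed radius, on which the prior density is bounded between positive constants;

(b) the support of $X$ is compact with nonempty interior, and $\varepsilon$ is independent standard Gaussian noise;

(c) the true function $f_*$ is a network with $H_0\ge0$ units $(a_i^*,b_i^*)$, interior to these balls, such that $a_i^*\ne0$, $b_i^*\ne0$, and $b_i^*\neq\pm b_j^*$ for $i\ne j$.

When $H>H_0$, Fisher information is singular at every true parameter value. The role that half the dimension plays in regular models then passes to the *learning coefficient*, or *real log canonical threshold*,
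$$\lambda:=-\lim_{n\to\infty}\frac1{\log n}\log\int e^{-nK(w)}\,dw,\qquad K(w):=\tfrac12\,\mathrm E|f_w(X)-f_*(X)|^2 .$$
Such limits exist, and are positive, for nonnegative analytic functions that do not vanish identically. Under the regularity conditions of Watanabe [15], the complexity penalty in the log marginal likelihood is $\lambda\log n$ to first order, and the expected Bayes generalization error is asymptotic to $\lambda/n$. Learning coefficients are also the input to the singular BIC of Drton and Plummer [10].

Computing $\lambda$ for (1.1) is one of the oldest problems of this theory. Watanabe [14] gave upper bounds. Aoyagi and Watanabe solved the scalar case [4], as well as the case of linear activations [5]. Aoyagi [1, 2, 3] reduced the general problem to Vandermonde matrix-type singularities. She obtained general upper bounds, and exact values for $d=1$ and for small numbers of units. As far as we know, for fixed $d\ge2$ neither the value of $\lambda$ for large $H$ nor its exact growth has been established.

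We prove that, for all sufficiently large $H$,
$$2\lambda=H_0(M+d)+\Lambda_2(H-H_0),$$
with $\Lambda_2$ given by the closed formula (4.10). For $H_0=0$, we also obtain $\lambda$ on a long initial range of widths. For each $d$, $M$ and $f_*$, finitely many widths remain uncovered; see Section 7.

The method has a parallel in Hallin and Ley [12]. Following Rotnitzky *et al.* [13], they treat singular information in skew-symmetric families by orthogonalizing the scores one after another. The severity of the singularity is read from the first residual that survives, and the process stops because a leading power cannot cancel. We orthogonalize the scores for the output weights $a_j$, regarding the residuals as functions of the $b_j$. A small residual confines the later units to a small set, and comparing these two sizes yields $\lambda$.

Several tools are borrowed. The fibre selection in Section 2.2 is in the style of Christ [9]. The pivoting in Section 4.2 is that of discrete Leja points [7], and the Chebyshev constants in Section 4.3 are Zaharjuta's [16]. Negative moments of interpolation determinants also appear in Gressman [11] and Berman [6].

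Section 2 expresses the Vandermonde problem through an information determinant. Sections 3 and 4 treat narrow and wide networks, and Section 5 returns to (1.1). Sections 6 and 7 contain examples and final comments.

## 2. Vandermonde singularities

### 2.1. An information determinant

Fix $Q\in\{1,2\}$ and let $\mathcal D:=\{1,1+Q,1+2Q,\dots\}$. There are $\nu_l:=\binom{l+d-1}{d-1}$ monomials of degree $l$ in $d$ variables. For $k\in\mathcal D$, put $k':=k+Q$ and
$$\mathcal A_k:=\{\alpha\in\mathbb N^d:|\alpha|\in\mathcal D,\ |\alpha|\le k\},\qquad D_k:=\sum_{l\in\mathcal D,\,l\le k}\nu_l,\qquad W_k:=\sum_{l\in\mathcal D,\,l\le k}l\nu_l .$$
By symmetry, each coordinate of $\sum_{\alpha\in\mathcal A_k}\alpha$ equals $W_k/d$.

The Vandermonde matrix-type singularity is that of
$$K_Q(a,b):=\sum_{\alpha\in\mathcal A_L}\Big|\sum_{j=1}^Ha_jb_j^\alpha\Big|^2,\qquad L\in\mathcal D,\quad L\ge QH .$$
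The sums $p_l(x):=\sum_ja_j(b_j\cdot x)^l$, $l\in\mathcal D$, satisfy the recurrence with characteristic polynomial $\prod_j(z-(b_j\cdot x)^Q)$. If all $|b_j\cdot x|\le\rho$, then
$$|p_l(x)|\le\sum_{i=1}^H\binom Hi\rho^{Qi}\,|p_{l-Qi}(x)|,\qquad l>L.\tag{2.1}$$
On bounded sets, increasing $L$ therefore changes $K_Q$ by a bounded factor. We take $L$ as large as needed.

Throughout, $\delta:=n^{-1/2}$, $\mathbb B$ is the closed unit ball of $\mathbb R^d$, and $|\Omega|$ is the volume of $\Omega$. Constants in $\lesssim$ and $\asymp$ may depend on $d$, $M$, $H$ and the exponents involved, but not on $\delta$, $b$ or $\Omega$.

Let $V:=(b_j^\alpha)_{j\le H,\,\alpha\in\mathcal A_L}$. The matrix $VV^\top$ plays the role of Fisher information for the output weights. Diagonalizing it shows that the integral of $\exp(-K_Q/\delta^2)$ over $a$, in any fixed bounded neighbourhood of zero, is comparable to
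$$\Theta(b):=\det(I+\delta^{-2}VV^\top)^{-M/2}.$$
Rotating all the $b_j$, or dilating them by a fixed factor, changes $\Theta$ by a bounded factor. Twice the threshold of $K_Q$ is thus
$$\Lambda_Q(H):=\lim_{\delta\to0}\frac{\log Z(\delta)}{\log\delta},\qquad Z(\delta):=\int_{\mathbb B^H}\Theta(b)\,db .$$
We set $\Lambda_Q(0):=0$. Since $\delta^{MH}\lesssim\Theta\le1$, we always have $\Lambda_Q(H)\le MH$.

### 2.2. Small determinants, small sets

For a finite set $S\subset\mathbb N^d$ and a compact set $\Omega$, let
$$\mathrm V_S(\Omega):=\max_{x_1,\dots,x_{\#S}\in\Omega}\big|\det(x_i^\alpha)_{i,\,\alpha\in S}\big|,\qquad \mathrm V_k:=\mathrm V_{\mathcal A_k}.$$
By the Cauchy–Binet formula,
$$\Theta(b)\le\big(\delta^{\#S}/\mathrm V_S(\{b_1,\dots,b_H\})\big)^M,\qquad S\subset\mathcal A_L.\tag{2.2}$$

Such determinants are comparable to products of residuals. List the monomials of $S$ in any order as $g_1,\dots,g_m$. Let $\tau_i$ be the distance from $g_i$ to the span of its predecessors, in the supremum norm $\|\cdot\|_\Omega$. Then
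$$\tau_1\cdots\tau_m\le \mathrm V_S(\Omega)\le m!\,\tau_1\cdots\tau_m .\tag{2.3}$$
Column operations give the upper bound. For the lower bound, choose each $x_i$ to maximize the modulus of $g_i$ minus its interpolant, from $g_1,\dots,g_{i-1}$, at $x_1,\dots,x_{i-1}$.

Now let $\Omega\subset\mathbb B$ be compact with positive volume, and write $\operatorname{lg}u:=2+|\log u|$. We claim that there are $\theta_1,\dots,\theta_d>0$, with $\theta_i$ at most the width of $\Omega$ in the $i$th coordinate, such that
$$\theta_1\cdots\theta_d\asymp|\Omega|(\operatorname{lg}|\Omega|)^{1-d}\qquad\text{and}\qquad \mathrm V_S(\Omega)\gtrsim\prod_{\alpha\in S}\theta^\alpha\quad\text{for every }S.\tag{2.4}$$

For $d=1$, take $\theta_1=|\Omega|$. For $d>1$, consider the fibres of $\Omega$ in the direction $x_d$. Those shorter than $2^{-d}|\Omega|$ carry at most half the volume. The others fall into $O(\operatorname{lg}|\Omega|)$ dyadic classes of length. Hence, for some $\theta_d$, the compact set $\Omega'$ of base points whose fibre has length at least $\theta_d$ satisfies $\theta_d|\Omega'|\gtrsim|\Omega|/\operatorname{lg}|\Omega|$. Repeat the construction on $\Omega'$, and finally decrease $\theta_1$ if necessary. This gives the first part of (2.4).

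By Pólya's inequality, a monic polynomial of degree $m$ has supremum at least $(\theta/4)^m$ on a real set of length $\theta$. Order monomials lexicographically, comparing powers of $x_d$ first. Applying the inequality fibre by fibre gives $\|P\|_\Omega\ge4^{-|\alpha|}\theta^\alpha$ whenever $P$ has leading term $x^\alpha$. The second part of (2.4) now follows from (2.3).

In particular, for every $\epsilon\in(0,1)$,
$$|\Omega|\lesssim \mathrm V_k(\Omega)^{(1-\epsilon)d/W_k}.\tag{2.5}$$

## 3. Narrow networks

Assume that $M\le d$ and
$$H\le H_Q^*:=1+\sum_{l\in\mathcal D}\nu_l\,(1-Ml/d)_+ .\tag{3.1}$$
If $k$ is the largest element of $\mathcal D$ not exceeding $d/M$, this condition reads $d(D_k-H+1)\ge MW_k$.

Apply Gram–Schmidt orthogonalization to $v(b_1),\dots,v(b_H)$, where $v(x):=(x^\alpha)_{\alpha\in\mathcal A_k}$. Let $\rho_j$ be the norm of the $j$th residual. Then $\Theta\le(\delta^H/\prod_j\rho_j)^M$. As $\Theta\le1$, we also have
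$$\Theta\le\delta^{M'H}\prod_{j=1}^H\rho_j^{-M'},\qquad 0<M'<M.$$

Fix $b_1,\dots,b_{j-1}$ and $u\le1$, and let $\Omega:=\{b_j\in\mathbb B:\rho_j\le u\}$. The bounded set $v(\Omega)$ lies within distance $u$ of a subspace of dimension at most $H-1$. Therefore $\mathrm V_k(\Omega)\lesssim u^{D_k-H+1}$, and (2.5) gives $|\Omega|\lesssim u^{(1-\epsilon)M}$.

It follows that $\int_{\mathbb B}\rho_j^{-M'}db_j$ is bounded, uniformly in the earlier units. Integrating over $b_H,\dots,b_1$ in turn gives $Z(\delta)\lesssim\delta^{M'H}$. Letting $M'$ increase to $M$ proves the following result.

**Theorem 3.1.** *Let $Q\in\{1,2\}$ and $M\le d$. Then $\Lambda_Q(H)=MH$ for all $H\le H_Q^*$.*

## 4. Wide networks

For $k\in\mathcal D$ and $s\in\mathbb R^d$, write
$$\eta:=H-\frac{MW_k}d,\qquad \bar s:=\frac1d\sum_is_i,\qquad G(s):=\sum_{i<j}|s_i-s_j|,$$
$$U(s):=MD_k+d\eta\bar s-G(s),\qquad J:=[1/k',1/k].$$
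The function $G$ is convex, and $(d-1)$-Lipschitz for the $\ell^1$ norm. Thus $U$ is concave, and its minimum over $J^d$ is attained at a vertex. We show that, for large $H$ and a suitable $k$, this minimum is $\Lambda_Q(H)$.

### 4.1. The upper bound: Units close to a subspace

Let $s$ have $r$ coordinates equal to $1/k$ and $d-r$ equal to $1/k'$, where $d-r\le H$. Choose $b_1,\dots,b_{d-r}$ in the ball $\delta^{1/k'}\mathbb B$. Choose the other $b_j$ in the same ball, within distance $\delta^{1/k}$ of the span of the first $d-r$. These configurations have volume comparable to $\delta^{Hd\bar s-G(s)}$.

For each of them, after a rotation, $|b_j^\alpha|\le\delta^{\alpha\cdot s}$. Hadamard's inequality, applied to $I+\delta^{-2}V^\top V$, gives $\Theta\gtrsim\delta^{Me}$ with
$$e=\sum_{\alpha\in\mathcal A_L}(1-\alpha\cdot s)_+=D_k-W_k\bar s .$$
Here we used that $\alpha\cdot s\le1$ for $|\alpha|\le k$, and $\alpha\cdot s\ge1$ for $|\alpha|\ge k'$. Consequently,
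$$\Lambda_Q(H)\le U(s).\tag{4.1}$$

### 4.2. Towards a lower bound: Elimination with pivoting

Let $p\in\mathcal D$ satisfy $D_p<H$. List the monomials of $\mathcal A_p$ by increasing degree as $g_1,\dots,g_{D_p}$. Let $P_i$ be the residual of $g_i$ after interpolation by $g_1,\dots,g_{i-1}$ at $b_1,\dots,b_{i-1}$; it is defined for almost all $b$. Call $b$ *pivoted* if
$$|P_i(b_j)|\le|P_i(b_i)|\qquad\text{for all }i\le D_p,\ j\le H.$$
Almost every $b$ has a pivoted rearrangement, found greedily. Restricting $Z(\delta)$ to pivoted configurations thus costs at most a factor $H!$.

For pivoted $b$ and $l\in\mathcal D$, $l\le p$, define
$$\Omega_l:=\{x\in\mathbb B:\ |P_i(x)|\le|P_i(b_i)|\text{ for all }i\le D_l\}.$$
These sets decrease with $l$. The set $\Omega_l$ depends only on $b_1,\dots,b_{D_l}$, yet contains all the $b_j$. It also contains $0$, and is symmetric if $Q=2$.

The matrix $(P_i(b_j)/P_i(b_i))_{i,j\le D_l}$ is unitriangular with entries bounded by one, so its inverse is bounded. Hence every $x\in\Omega_l$ admits coefficients $\gamma_j=O(1)$ such that
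$$x^\alpha=\sum_{j\le D_l}\gamma_jb_j^\alpha\qquad\text{for all }\alpha\in\mathcal A_l.\tag{4.2}$$
By multilinearity, in any orthonormal coordinates,
$$\mathrm V_S(\Omega_l)\asymp \mathrm V_S(\Omega_p)\asymp \mathrm V_S(\{b_1,\dots,b_H\}),\qquad S\subset\mathcal A_l.\tag{4.3}$$

A first bound follows at once. Take $p=k$ and suppose that $H-D_k\ge MW_k/d$. The last $H-D_k$ units lie in $\Omega_k$. By (2.5), they range over a volume $\lesssim \mathrm V_k(\Omega_k)^{(1-\epsilon)M}$. By (2.2) and (4.3), $\Theta\lesssim(\delta^{D_k}/\mathrm V_k(\Omega_k))^{(1-\epsilon)M}$. Therefore
$$\Lambda_Q(H)\ge MD_k\qquad\text{if }H\ge D_k+MW_k/d.\tag{4.4}$$
This bound ignores the constraints on the first $D_k$ units. To obtain the exact value, we must account for them too.

### 4.3. Towards a lower bound: A power that cannot cancel

Consider a sequence $\delta\to0$ and sets $\Omega=\Omega_p$, depending on $\delta$, with $|\Omega|\ge\delta^{MH+1}$. For a positive quantity $z$, write $[z]:=\lim\log z/\log\delta$. All quantities to which this notation is applied lie between fixed powers of $\delta$. By a diagonal extraction, we may assume that the limits exist. Put
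$$c:=[\,|\Omega|\,],\qquad \Delta_l:=cW_l/d-[\mathrm V_l(\Omega)],\quad l\in\mathcal D .$$
The *defect* $\Delta_l$ measures the slack in (2.5). We prove that, for $l\le k$ in $\mathcal D$,
$$0\le\Delta_l\le\min\{\Delta_k,\ W_l\Delta_1/d\}\qquad\text{and}\qquad k\Delta_1/d\le(1+4^d)\Delta_k .\tag{4.5}$$

*First inequality.* Order all monomials, including $1$, by degree and then lexicographically. Let $T_\alpha$ be the least value of $\|P\|_\Omega$ among polynomials with leading term $x^\alpha$. Write $\mathrm V_l^\circ$ for the maximal determinant on $\Omega$ of all monomials of degree at most $l$, and $W_l^\circ:=\sum_{m\le l}m\nu_m$. We have $T_\alpha\le1$, while (2.3) and (2.4) bound $T_\alpha$ below by a power of $\delta$. Set
$$u_m:=\nu_m^{-1}\sum_{|\alpha|=m}[T_\alpha].$$

Multiplying polynomials gives $[T_{\alpha+\beta}]\ge[T_\alpha]+[T_\beta]$. Draw a probability vector uniformly from the simplex, and then draw coordinate vectors of $\mathbb N^d$ independently according to it. The sum of any $m$ draws is uniform on $\{|\alpha|=m\}$. Taking expectations yields $u_{m+m'}\ge u_m+u_{m'}$. By Fekete's lemma, $u_m/m$ converges to its supremum.

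On the other hand, (2.3) and (2.4) give
$$\sum_{m\le l}\nu_mu_m=[\mathrm V_l^\circ]\le cW_l^\circ/d\qquad\text{for all }l.$$
That supremum is therefore at most $c/d$. Hence $\epsilon_m:=mc/d-u_m$ is nonnegative and subadditive.

For $\alpha\in\mathcal A_l$, allowing only monomials from $\mathcal A_l$ changes $T_\alpha$ by at most a factor two. Indeed, one subtracts $P(0)$ if $Q=1$, and takes the odd part of $P$ if $Q=2$. By (2.3),
$$\Delta_l=\sum_{m\in\mathcal D,\,m\le l}\nu_m\epsilon_m .$$
Since $0\le\epsilon_m\le m\epsilon_1$ and $\Delta_1=d\epsilon_1$, the first part of (4.5) follows.

*Second inequality.* We use the Yomdin–Gromov lemma [8], in the following form. A semialgebraic subset of $[-1,1]^q$ of dimension at most $d$ is the union of the images of at most $C$ maps of class $C^k$ on $(0,1)^d$, whose partial derivatives of order at most $k$ are bounded by one. The constant $C$ depends only on $k$, $q$, and the number and degrees of the defining polynomials.

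Let $z_1,\dots,z_q\in\Omega$ attain $\mathrm V_k^\circ$, and let $F=(F_1,\dots,F_q)$ be the associated Lagrange polynomials. Maximality gives $\|F_i\|_\Omega\le1$. The set $F(\Omega)$ has bounded semialgebraic complexity, so the lemma covers it by boundedly many maps $\Psi$.

Since $\sum_iF_i(x)z_i=x$, the maps $\Phi:=\sum_i\Psi_iz_i$ cover $\Omega$ and satisfy $F\circ\Phi=\Psi$. By the area formula, one of them has a point $u$ where $A:=D\Phi(u)$ satisfies $|\det A|\gtrsim|\Omega|$.

Introduce the coordinates $y:=A^{-1}(x-\Phi(u))$ and the functionals
$$\ell_\alpha(P):=\partial^\alpha(P\circ\Phi)(u)/\alpha!,\qquad|\alpha|\le k.$$
Since $y(\Phi(u+h))=h+o(|h|)$, we have $\ell_\alpha(y^\beta)=\mathbf 1\{\alpha=\beta\}$ whenever $|\alpha|\le|\beta|$.

Choose $i$ and $z\in\Omega$ maximizing $R:=|y_i(z)|$, and replace $\ell_{ke_i}$ by evaluation at $z$. All the other functionals annihilate the power $y_i^k$, so nothing can cancel its value at $z$. The modified system therefore has determinant $\pm R^k$ on the basis $(y^\beta)_{|\beta|\le k}$.

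Each of these functionals is a combination of evaluations at $z_1,\dots,z_q$, with coefficients bounded by one. The change from the basis $(y^\beta)$ to $(x^\beta)$ has determinant $(\det A)^{W_k^\circ/d}$. We obtain
$$\mathrm V_k^\circ\gtrsim|\det A|^{W_k^\circ/d}R^k,\qquad\text{while}\qquad \mathrm V_1^\circ\lesssim|\det A|\,R^d .$$
Eliminating $R$ gives $\mathrm V_k^\circ\gtrsim|\Omega|^{(W_k^\circ-k)/d}(\mathrm V_1^\circ)^{k/d}$. In terms of exponents,
$$\sum_{m=1}^k\nu_m\epsilon_m\ge k\epsilon_1.\tag{4.6}$$

For $Q=1$, this proves the second part of (4.5). For $Q=2$, write each even $m<k$ as $m_1+m_2$, with $m_1,m_2$ odd and within one of $m/2$. Then $m_i\ge m/4$, so that
$$\nu_m\epsilon_m\le4^{d-1}(\nu_{m_1}\epsilon_{m_1}+\nu_{m_2}\epsilon_{m_2}).$$
Each odd number is used at most four times. The left side of (4.6) is thus at most $(1+4^d)\Delta_k$, which completes the proof of (4.5).

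### 4.4. Matching the bounds

From now on, let $k\in\mathcal D$ minimize $|dH-MW_k|$. We assume that $k$ exceeds a constant depending only on $d$, which holds once $H/M$ is large enough. Then $H>D_{k'}$ and
$$-Mk\nu_k/2\le d\eta\le Mk'\nu_{k'}/2.\tag{4.7}$$

*Reduction to a sequence of configurations.* Apply Section 4.2 with $p=k'$, and write $\Omega:=\Omega_{k'}$. Since $b_H\in\Omega$, configurations with $|\Omega|<\delta^{MH+1}$ have volume $O(\delta^{MH+1})$. We discard them, as $Z(\delta)\gtrsim\delta^{MH}$.

Let $\sigma_1\ge\dots\ge\sigma_d$ be the singular values of the matrix $(b_1,\dots,b_d)$. By (4.2) with $l=1$, the width of $\Omega$ along the $i$th singular direction is $O(\sigma_i)$. In particular, $\sigma_d\gtrsim\delta^{MH+1}$. Define
$$\omega(b):=\prod_{i=1}^d\sigma_i^{2(d-i)+1}\prod_{l\in\mathcal D,\,l\le k}|\Omega_l|^{\nu_{l+Q}}\;|\Omega|^{H-D_{k'}}.$$

Integrate $1/\omega$ over the retained configurations, starting from the last unit. The units with $j>D_{k'}$ lie in $\Omega$, and those with $D_l<j\le D_{l+Q}$ lie in $\Omega_l$. Each such block therefore contributes at most one. For the first $d$ units, the singular value density is proportional to $\prod_{i<j}(\sigma_i^2-\sigma_j^2)\le\prod_i\sigma_i^{2(d-i)}$. The integral is thus $O(|\log\delta|^d)$, and
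$$Z(\delta)\lesssim|\log\delta|^d\,\sup_b\omega(b)\Theta(b).$$

For each $\delta$, choose a configuration attaining at least half the supremum. Along a subsequence, $\Lambda_Q(H)\ge[\omega]+[\Theta]$.

*The volume exponent.* Apply (2.4) to $\Omega$ in the singular coordinates. Set $s_i:=[\theta_i]$ and $\hat s_i:=[\sigma_i]$. Since $\mathrm V_1(\Omega)\asymp\prod_i\sigma_i$,
$$s_i\ge\hat s_i,\qquad \sum_is_i=c,\qquad\sum_i\hat s_i=c-\Delta_1 .$$
The first product in $\omega$ thus has exponent
$$d\sum_i\hat s_i-G(\hat s)\ge dc-G(s)-2d\Delta_1.$$
By (2.5) and (4.3), $[\,|\Omega_l|\,]\ge c-d\Delta_l/W_l$. Hence
$$[\omega]\ge Hc-G(s)-\mathcal R,\qquad \mathcal R:=2d\Delta_1+d\sum_{l\in\mathcal D,\,l\le k}\nu_{l+Q}\frac{\Delta_l}{W_l}.$$

With $C_d:=1+4^d$, inequality (4.5) gives
$$\mathcal R\le\Delta_k\Big\{\frac{2d^2C_d}k+d\sum_{l\in\mathcal D}\nu_{l+Q}\min\Big(\frac1{W_l},\frac{C_d}k\Big)\Big\}.$$
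Since $\nu_{l+Q}/W_l=O(l^{-2})$, the expression in braces tends to zero as $k\to\infty$, by dominated convergence. It does not involve $M$ or $H$. We may therefore assume that $\mathcal R\le\Delta_k/4$.

*The information exponent.* We use (2.2) and (4.3) twice. First take $S=\mathcal A_k$. Then, in the singular coordinates, take $S=\{\alpha\in\mathcal A_{k'}:\alpha\cdot s<1\}$ and apply (2.4). This yields
$$[\Theta]\ge M(D_k-cW_k/d+\Delta_k),\qquad[\Theta]\ge M(D_k-cW_k/d+\Pi),\tag{4.8}$$
where
$$\Pi:=\sum_{|\alpha|=k}(\alpha\cdot s-1)_++\sum_{|\alpha|=k'}(1-\alpha\cdot s)_+ .$$
Averaging the two bounds with weights $1/4$ and $3/4$ absorbs $\mathcal R$. Since $c=d\bar s$, we arrive at
$$\Lambda_Q(H)\ge U(s)+\tfrac34M\Pi.\tag{4.9}$$

*Return to the cube.* Let $t$ be the point of $J$ nearest to $\bar s$. Jensen's inequality gives
$$\Pi\ge k\nu_k(\bar s-1/k)_++k'\nu_{k'}(1/k'-\bar s)_+ .$$
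By (4.7), therefore, $d\eta\bar s+M\Pi/2\ge d\eta t$.

Let $\rho:=\sum_i\operatorname{dist}(s_i,J)$. Keeping only pure powers in $\Pi$ shows that $\Pi\ge k\rho$. Project each $s_i$ onto $J$; the mean of the result is within $\rho/d$ of $t$. A further move of $\ell^1$ length at most $\rho$ produces $s^*\in J^d$ with mean $t$ and $\|s^*-s\|_1\le2\rho$. For $k\ge8d$, it follows that $G(s)\le G(s^*)+M\Pi/4$.

Inserting both estimates in (4.9) gives $\Lambda_Q(H)\ge U(s^*)\ge\min_{J^d}U$, which matches (4.1). Evaluating $U$ at the vertices gives part (ii) of the next theorem. Part (i) consists of (4.1) with $r=d$, and (4.4).

**Theorem 4.1.** *Let $Q\in\{1,2\}$ and $d,M\ge1$.*

*(i) For every $k\in\mathcal D$, one has $\Lambda_Q(H)\le MD_k$ if $H\le MW_k/d$, and $\Lambda_Q(H)\ge MD_k$ if $H\ge D_k+MW_k/d$.*

*(ii) There is a constant $h_d$, depending only on $d$, with the following property. Let $H\ge h_dM$, let $k\in\mathcal D$ minimize $|dH-MW_k|$, and put $\eta=H-MW_k/d$. Then*
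$$\Lambda_Q(H)=MD_k+\frac{d\eta}{k+Q}-\frac{Q}{k(k+Q)}\max_{r\in\{0,\dots,d\}}r(d-r-\eta).\tag{4.10}$$

Since $D_k\sim k^d/(Q\,d!)$ and $W_k/d\sim k^{d+1}/(Q\,(d+1)!)$, it follows that, as $H\to\infty$,
$$\Lambda_Q(H)\sim c_QH^\gamma,\qquad\gamma:=\frac d{d+1},\qquad c_Q:=(d+1)\Big(\frac M{Q\,(d+1)!}\Big)^{1/(d+1)}.\tag{4.11}$$

## 5. Back to the network

### 5.1. Splitting the units into clusters

Fix a zero $w^0$ of $K$. A unit is unchanged when $(a,b)$ is replaced by $(-a,-b)$. We may thus assume that the $b_j^0$ and $b_i^*$ take values in $\{\beta_0=0,\beta_1,\dots,\beta_p\}$, with $\beta_i\ne\pm\beta_j$ for $i\ne j$.

Group the units accordingly, counting each true unit with the opposite output weight. For $w$ near $w^0$, let $m_{i,\alpha}:=\sum a\,(b-\beta_i)^\alpha$, the sum running over cluster $i$. Taylor expansion gives
$$f_w(x)-f_*(x)=\sum_{i,\alpha}m_{i,\alpha}\frac{x^\alpha}{\alpha!}\tanh^{(|\alpha|)}(\beta_i\cdot x),$$
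where only odd $|\alpha|$ are included for $i=0$.

The functions on the right are linearly independent. Indeed, a finite relation extends by analyticity to a generic complex line $x=t\xi$, $\xi\in\mathbb R^d$, on which the $|\beta_i\cdot\xi|$ are distinct. Examining the poles, from the nearest outwards and from the highest order downwards, removes all terms with $i\ge1$. The remaining terms vanish because every odd Taylor coefficient of $\tanh$ is nonzero.

Take an odd $L>2H$ and a neighbourhood of $w^0$ of small radius $\rho$. By induction from (2.1), the terms of degree $l>L$ are bounded by a constant times $(C\rho)^{l-L}\max_{i,|\alpha|\le L}|m_{i,\alpha}|$. Together with independence, this gives
$$K(w)\asymp\sum_i\sum_{|\alpha|\le L}|m_{i,\alpha}|^2.\tag{5.1}$$

Different clusters involve different variables. Their exponents of $\delta$ in the integral of $e^{-K/\delta^2}$, which we call their *costs*, therefore add. A cluster of $h$ fitted units costs at least $\Lambda_2(h)$ if $i=0$. If $i\ge1$, it costs at least $\Lambda_1(h)$, as is seen by dropping $m_{i,0}$.

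A cluster at a true unit needs a closer look. Since $m_{i,0}=0$ at $w^0$, some fitted $a_j$ in it has a nonzero coordinate. Then $m_{i,0}$, together with that coordinate of the $m_{i,\alpha}$ with $|\alpha|=1$, can replace $(a_j,b_j)$ as local coordinates. These contribute $M+d$ to the cost.

If $h\ge2$, the remaining moments do not vanish identically on the set where these $M+d$ coordinates vanish. Otherwise, unit $j$ alone would have to reproduce the true unit while cancelling other units in general position. The cost then strictly exceeds $M+d$. By compactness, the excess has a positive lower bound for each $h$, independent of $H$.

### 5.2. Where the surplus units go

Put $N:=H-H_0$. Placing $H_0$ units within $\delta$ of the true ones, and the others near zero, shows that
$$2\lambda\le H_0(M+d)+\Lambda_2(N).$$

For the converse, finitely many of the above neighbourhoods cover the zeros of $K$. Consider one of them. Suppose that the clusters $i\ge1$ contain $m_1,\dots,m_p$ surplus units, with total $m$. Let $E$ be their total cost in excess of $H_0(M+d)$. We must show that
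$$E\ge\Lambda_2(N)-\Lambda_2(N-m).\tag{5.2}$$

By Section 5.1 and (4.11), cluster $i$ contributes at least $\kappa m_i^\gamma$ to $E$, for some $\kappa>0$ independent of $H$. It also contributes at least $(c_1-o(1))m_i^\gamma$ as $m_i\to\infty$. The first bound gives $E\ge\kappa m^\gamma$. As $m\to\infty$, the two bounds together show that each cluster contributes at least $(c_1-o(1))m_im^{\gamma-1}$, uniformly in $i$. Hence $E\ge(c_1-o(1))m^\gamma$.

Suppose first that $m\le\epsilon N$, with $\epsilon\le1/2$. Apply (4.1) at width $N$, with the degree and vertex that are optimal at width $N-m$. The right side of (5.2) is then at most
$$CmN^{\gamma-1}\le C\epsilon^{1-\gamma}m^\gamma,$$
where $C$ depends only on $d$ and $M$. For a small fixed $\epsilon$, this is at most $\kappa m^\gamma$.

If $m>\epsilon N$, then (4.11) bounds the right side of (5.2) by $(c_2+o(1))m^\gamma$. Since $c_2<c_1$, (5.2) again holds for large $N$.

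Finally, suppose that $H_0=0$, $M\le d$ and $H\le H_2^*$. Since $H_2^*\le H_1^*$, Theorem 3.1 shows that every cluster costs at least $M$ per unit. We have proved the following.

**Theorem 5.1.** *Consider the network (1.1), under conditions (a)–(c).*

*(i) For every $d$, $M$ and $f_*$, and all sufficiently large $H$,*
$$\lambda=\tfrac12\{H_0(M+d)+\Lambda_2(H-H_0)\},$$
*with $\Lambda_2$ given by (4.10). In particular, $\lambda\sim\frac12c_2H^{d/(d+1)}$.*

*(ii) If $f_*=0$, $M\le d$ and $H\le H_2^*$, with $H_2^*$ defined in (3.1), then $\lambda=MH/2$.*

## 6. Examples

In all three examples, $M=1$ and $f_*=0$.

### 6.1. One input

For $k=2m-1$, we have $D_k=m$ and $W_k=m^2$. With $m=\lfloor\sqrt H\rfloor$, Theorem 5.1(i) becomes
$$\lambda=\frac{H+m^2+m}{4m+2}.$$
This agrees with the formula of Aoyagi and Watanabe [4].

### 6.2. Two inputs

For $k=2m-1$, we have $D_k=m(m+1)$ and $W_k=m(m+1)(4m-1)/3$. At the widths $H=W_k/2$, with $m$ large,
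$$\lambda=\frac{m(m+1)}2-\frac1{4m^2-1}.$$
Shrinking all input weights isotropically gives only the first term. The correction comes from units that lie close to a line whose direction is free. In dimension $d$, such a correction occurs exactly when $|\eta|\le d-2$.

### 6.3. Many inputs

For $d=10$, formula (3.1) gives $H_2^*=9459$, so that $\lambda=H/2$ for all widths up to $9459$. For $d=20$, the same identity holds beyond $H=10^9$. The value for a regular model with as many parameters would be $(d+1)H/2$.

## 7. Some concluding remarks

### 7.1. The order of the singularity

In the skew-symmetric families of [12], two nuisance parameters can absorb only the first few scores, and rates are never worse than $n^{1/8}$. A network gains nuisance parameters with each unit, and the order of the singularity is unbounded. The configurations of Section 4.1, which attain the exponent $\lambda$, have input weights of sizes $n^{-1/(2k)}$ and $n^{-1/(2k+4)}$, with $k$ of order $H^{1/(d+1)}$.

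### 7.2. What remains open

For each $d$ and $M$, finitely many widths are covered by neither Theorem 3.1 nor Theorem 4.1(ii). For those we obtain only bounds, such as (4.1) and (4.4), and we have not tried to optimize $h_d$. Narrow networks with a nonzero true function are not covered by Theorem 5.1. Our estimates disregard logarithmic factors, so they do not identify the $\log\log n$ term of the marginal likelihood. Finally, (1.1) has no bias terms; adding them changes the singularity.
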